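\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Torus fibrations and the full weight filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harder showed that the highest step of the weight filtration of a log Calabi--Yau pair, or of a Calabi--Yau degeneration, is the kernel of restriction to one real torus. We extend this to all weights. In the maximal case we construct a map to $\R^n$ or $S^n$ whose general fiber is that torus and whose perverse Leray filtration is the weight filtration. Odd weights correspond to half-integer perversities. The proof rests on a P=W theorem for the map to the dual complex of an arbitrary snc pair or semistable degeneration. That theorem holds locally on the base exactly when the open strata satisfy a weight inequality. The inequality holds on a suitable model of every variety and on the given model in the maximal log symplectic case, but it can fail for log Calabi--Yau threefolds.
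\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the weight filtration on the rational cohomology of a connected complex $n$-fold $M$ of one of two kinds.
\begin{enumerate}
\item $M=X\setminus Y$, where $X$ is smooth and projective and $Y$ is a simple normal crossings (snc) divisor. Here $W_\bullet$ is Deligne's filtration \cite{deligne}.
\item $M=X_t$ is a smooth fiber of a projective semistable degeneration $\pi:\X\to\Delta$. Here $W_\bullet$ belongs to the limit mixed Hodge structure \cite{schmid}.
\end{enumerate}
Each stratum of $Y$ or $X_0$ determines a real torus in $M$. If $Y=\{z_1\cdots z_r=0\}$, or $\pi=z_1\cdots z_r$, in local coordinates, one fixes $|z_1|,\dots,|z_r|$ and the values of the remaining coordinates. The tori of the minimal strata are called \emph{profound}. Harder \cite[Theorem 1.1]{harder} proved that if $K_X+Y$, respectively $K_\X$, is trivial, then any one profound torus $\T$ satisfies
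\begin{equation}\label{eq:harder}
W_{2k-1}H^k(M)=\ker\big(H^k(M)\longrightarrow H^k(\T)\big).
\end{equation}
This is the top step of an identity ``P=W'' for a hypothetical fibration with fiber $\T$. For surfaces he obtained the whole identity. Our aim is to obtain it in every dimension.

A smooth variety can have odd weights, and these do not fit the usual formula $P_i=W_{2i}=W_{2i+1}$. Over a real base, however, the middle perversity is naturally indexed by half-integers \cite{kashiwara}. A map from $M$ to a real $n$-dimensional base thus has a perverse Leray filtration $P_p$ with $p\in\frac12\mathbb Z$, which we recall in Section \ref{sect:perverse}. For a holomorphic map, $P_i=P_{i+1/2}$ is the usual filtration. We say that \emph{P=W holds} if
\[
P_{w/2}H^k(M)=W_wH^k(M)\qquad\text{for all integers $w$ and $k$.}
\]

\begin{theorem}[Theorem \ref{thm:cy}]\label{thm:introcy}
Assume that we are in one of the following situations.
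\begin{enumerate}
\item $K_X+Y$ is trivial and $Y$ has a point stratum. Let $\T$ be a profound torus and let $R=\R^n$.
\item The smooth fibers $X_t$ have trivial canonical bundle and $\Gr^W_{2n}H^n(X_t)\ne0$. Let $\T$ be the torus of a point stratum with $[\T]\neq0$ in $H_n(X_t;\Q)$, and let $R=S^n$.
\end{enumerate}
Then there is a proper continuous map $g:M\to R$ whose general fiber is isotopic to $\T$ and for which P=W holds.
\end{theorem}

The step $P_{k-1/2}H^k$ is the kernel of restriction to the general fibers, so (\ref{eq:harder}) is the case $w=2k-1$. A torus as in (2) always exists, and we do not assume that $K_\X$ is trivial. Hence (2) applies, after base change, to every maximal projective degeneration of Calabi--Yau manifolds.

We derive Theorem \ref{thm:introcy} from a result which needs neither the Calabi--Yau condition nor maximality. Regard a pair as a constant family over $\Delta$. There is a standard map $\rho:M\to B$ to the dual complex of the family. For a pair, $B$ is the cone over the dual complex of $Y$, and $\rho$ is given near $Y$ by the functions $-\log|z_i|$. Call a smooth variety $S$ of dimension $c$ \emph{weight-affine} if $W_{2k-c-1}H^k(S)=0$ for all $k$. Smooth affine varieties have this property.

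\begin{theorem}[Theorem \ref{thm:main}, Proposition \ref{prop:affine}]\label{thm:intromain}
Consider any snc pair or projective semistable degeneration.
\begin{enumerate}
\item P=W holds for $\rho$ over every open union of cells of $B$ if and only if every open stratum is weight-affine. This can always be arranged by blowing up the central fiber, which does not change $M$.
\item In that case the general fibers of $\rho$ are real $n$-tori, and $R\rho_*\Q$ is the direct sum of its perverse pieces. Moreover there are explicit compact polyhedra $B_j\subset B$ such that, for all $j$ and $k$,
\[
W_{2k-j-1}H^k(M)=\ker\big(H^k(M)\longrightarrow H^k(\rho^{-1}B_j)\big).
\]
\end{enumerate}
\end{theorem}

For a Calabi--Yau model the dual complex is the essential skeleton, and one would like to avoid the blow-ups. This is possible in the symplectic setting, where P=W originated, but not in general.

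\begin{theorem}[Theorem \ref{thm:symp}, Example \ref{ex:fail}]\label{thm:introsymp}
If the pair or degeneration is log symplectic and has a point stratum, then the map to its own dual complex satisfies $P_i=W_{2i}=W_{2i+1}$. For each $n\ge3$ there is a log Calabi--Yau pair with a point stratum for which P=W fails for this map.
\end{theorem}

We now compare these statements with earlier work. The P=W conjecture for character varieties \cite{dchm} was proved in \cite{ms,hmms}, and its compact hyperk\"ahler analogue in \cite{hlsy}. Those results concern holomorphic fibrations in a second complex structure. On the side of boundary tori, Mauri, Mazzon and Stevenson \cite{mms} treated the highest weight for character varieties without assuming an snc log Calabi--Yau compactification. The lack of a geometric statement in all weights is noted in \cite{hm}. Zhang \cite{zhang1,zhang2} used perverse filtrations over a real base to prove P=W for isolated cluster varieties. If $H^k(S)$ is pure of weight $2k$ for every open stratum and every $k$, our $P$ is the ordinary Leray filtration. In this case Theorem \ref{thm:intromain} has the form predicted by Gross for SYZ fibrations \cite{gross}, and it is closely related to the comparison theorems for tropical cohomology in \cite{ikmz,aaps}. The polyhedra $B_j$ are modelled on the basic sets of Goresky and MacPherson \cite{gm}, and they play the role of the flags of de Cataldo and Migliorini \cite{dcm}.

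Our fibrations are topological. The map $g$ is obtained from $\rho$ by a general position argument, and its singular fibers are large. We do not claim that it is Lagrangian, nor do we compare $g$ or $\rho$ with a Hitchin map.

\subsection*{Organization}
Section \ref{sect:perverse} describes the perverse filtration by flags. Section \ref{sect:family} proves Theorem \ref{thm:intromain}, treating pairs and degenerations together. Sections \ref{sect:cy} and \ref{sect:skeleton} prove Theorems \ref{thm:introcy} and \ref{thm:introsymp}.

\section{The perverse filtration over a polyhedral base}\label{sect:perverse}

\subsection{Review of work of Kashiwara}
Let $B$ be a semialgebraic set of dimension at most $n$, glued along faces from finitely many embedded polyhedra
\begin{equation}\label{eq:cell}
\bar\tau=\Big\{x\in\R_{\ge0}^{I\sqcup J}:\sum_{i\in I}x_i=1\Big\},\qquad I\neq\emptyset .
\end{equation}
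Their relative interiors $\tau$ are the \emph{cells}, and we write $c(\tau)=n-\dim\tau$. A triangulation of $S^n$ is an example. After deleting a vertex it gives such a decomposition of $\R^n$.

Let $\K$ be a bounded complex of sheaves of $\Q$-vector spaces which is constructible for the cells, and let $p\in\frac12\mathbb Z$. Define
\begin{align*}
\K\in D^{\le p}&\iff \mathcal H^k(i_\tau^*\K)=0\ \text{ for all $\tau$ and all } k>p+c(\tau)/2,\\
\K\in D^{\ge p}&\iff \mathcal H^k(i_\tau^!\K)=0\ \text{ for all $\tau$ and all } k<p+c(\tau)/2.
\end{align*}
This is Kashiwara's self-dual t-structure \cite[\S5]{kashiwara}, with the index shifted by $n/2$. The conditions do not depend on the stratification. For each $p$ there is a unique triangle $\K_{\le p}\to\K\to\K_{>p}$ with $\K_{\le p}\in D^{\le p}$ and $\K_{>p}\in D^{\ge p+1/2}$. Its terms are again constructible for the cells. We set
\[
P_pH^k(B,\K)=\mathrm{im}\big(H^k(B,\K_{\le p})\longrightarrow H^k(B,\K)\big).
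\]
The perverse Leray filtration of a proper map $f:M\to B$ with $Rf_*\Q$ constructible is the case $\K=Rf_*\Q$.

\subsection{Flags}
\begin{defn}
A compact semialgebraic set $Z\subset B$ is \emph{$j$-allowable} if $\dim(Z\cap\tau)\le(j-c(\tau))/2$ for every cell $\tau$ which it meets.
\end{defn}

Choose a point $b_\tau$ in each cell. Every chain of cells spans a simplex on the corresponding points. For $j\in\mathbb Z$ put
\[
C_j=\{c\in\{0,\dots,n\}:\ c\in\{j,j-2,j-4,\dots\}\ \text{ or }\ c\ge 2n-j\}.
\]
Let $B_j$ be the union of the simplices all of whose vertices $b_\tau$ have $c(\tau)\in C_j$. For example, $B_0$ consists of one point in each $n$-cell. For $0\le c\le n$, direct counting gives
\begin{equation}\label{eq:count}
\#\{c'\in C_j:c'>c\}\quad
\begin{cases}\le (j-c)/2&\text{if }c\in C_j,\\ \ge (j+1-c)/2&\text{if }c\notin C_j.\end{cases}
\end{equation}
The first line shows that $B_j$ is $j$-allowable.

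\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item If $\K\in D^{\le p}$ and $Z$ is $j$-allowable, then $H^k(Z,\K)=0$ for $k>p+j/2$.
\item If $\K\in D^{\ge p}$, then $H^k(B,B_j;\K)=0$ for $k\le p+j/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H^k_c(Z\cap\tau,\K)$ vanishes for $k>\dim(Z\cap\tau)+p+c(\tau)/2$. This gives (1).

In (2), $\K$ is an iterated extension of the complexes $Ri_{\tau*}i_\tau^!\K$. We may therefore assume that $\K=\Q_{\bar\tau}[-m]$ with $m\ge p+c/2$, where $c=c(\tau)$. If $c\in C_j$, then $\bar\tau\cap B_j$ is a cone, and $H^*(\bar\tau,\bar\tau\cap B_j)=0$.

Suppose that $c\notin C_j$. The proper faces of (\ref{eq:cell}), ordered by reverse inclusion, form the face poset of the join of the boundary of the simplex on $I$ with the simplex on $J$. This join is a sphere or a ball, so the poset is Cohen--Macaulay over $\Q$. The set $\bar\tau\cap B_j$ is the order complex of the subposet obtained by selecting $s$ ranks, and $s\ge(j+1-c)/2$ by (\ref{eq:count}). Rank selection preserves the Cohen--Macaulay property \cite{baclawski}. Hence $H^*(\bar\tau,\bar\tau\cap B_j)$ is concentrated in degree $s$, and $m+s>p+j/2$.
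\end{proof}

\begin{proposition}\label{prop:flag}
For all $j$ and $k$,
\[
P_{k-(j+1)/2}H^k(B,\K)=\ker\big(H^k(B,\K)\longrightarrow H^k(B_j,\K)\big),
\]
and these classes vanish on every $j$-allowable set.
\end{proposition}
\begin{proof}
Let $p=k-(j+1)/2$. Lemma \ref{lem:vanish}(1) shows that $P_pH^k$ vanishes on $j$-allowable sets. By Lemma \ref{lem:vanish}(2), the map $H^k(B,\K_{>p})\to H^k(B_j,\K_{>p})$ is injective. A class vanishing on $B_j$ therefore maps to zero in $H^k(B,\K_{>p})$, so it lies in $P_p$.
\end{proof}

\section{The weight filtration for a semistable family}\label{sect:family}

\subsection{The map to the dual complex}
\begin{defn}
A \emph{semistable family} consists of a projective morphism $\pi:\X\to\Delta$ with connected fibers from a complex manifold of dimension $n+1$, and a reduced divisor $\Y$ without vertical components, such that $X_0$ is reduced and $D=X_0+\Y$ is snc. We shrink $\Delta$ freely and put $M=X_t\setminus\Y$ for small $t\ne0$.
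\end{defn}

A degeneration has $\Y=\emptyset$, and a pair gives the family $(X\times\Delta,Y\times\Delta)$. A \emph{closed stratum} is a connected component of $\bigcap_{i\in I\sqcup J}D_i$, where $I\neq\emptyset$ indexes components of $X_0$ and $J$ indexes components of $\Y$. Removing the smaller closed strata from it leaves an \emph{open stratum} $S$. Attach to $S$ the polyhedron $\bar\tau_S$ of (\ref{eq:cell}). These polyhedra glue to the \emph{dual complex} $B$, and $c(\tau_S)=\dim S$.

Take the real oriented blow-ups of $\X$ along the components of $D$ and of $\Delta$ at $0$. Let $\widehat X$ be the fiber over the boundary point of argument $0$, and let $\Pi:\widehat X\to X_0$ be the projection. Over an open stratum $S$ of dimension $c$, the map $\Pi$ is a principal $(S^1)^{n-c}$-bundle. Its fibers are the tori of the introduction. The space $\Pi^{-1}(\bar S)$ is a manifold with corners whose interior is $\Pi^{-1}(S)$.

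The blown-up family is topologically locally trivial \cite{no}, so $M$ is the complement in $\widehat X$ of the faces lying over $\Y$. Choose compatible collars of all faces of the blow-up of $\X$, along which $\arg\pi$ is constant. In collar coordinates $r_i\in[0,1]$, the set $\{\min_{I}r_i=0,\ r_j>0\text{ for }j\in J\}$ is a copy of $\bar\tau_S$. This gives the description
\begin{equation}\label{eq:model}
M\cong\bigcup_S\Pi^{-1}(\bar S)\times\tau_S=\bigcup_S\Pi^{-1}(S)\times\bar\tau_S\ \subset\ \widehat X\times B ,
\end{equation}
which goes back to A'Campo \cite{acampo}. Let $\rho:M\to B$ be the second projection. It is proper, and $\K=R\rho_*\Q$ is constructible for the cells.

The complex $\Psi=R\Pi_*\Q$ is the complex of nearby cycles of the direct image of $\Q_{\X\setminus\Y}$. It therefore underlies a complex of mixed Hodge modules on the projective variety $X_0$ \cite{saito}. The resulting mixed Hodge structure on $H^*(X_0,\Psi)=H^*(M)$ is Deligne's for a pair and the limit one for a degeneration. It is unchanged by blow-ups in the central fiber, since nearby cycles commute with projective direct images.

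If $O\subset B$ is an open union of cells, let $X_O\subset X_0$ be the closed union of the corresponding open strata. The projection $\rho^{-1}(O)\to\Pi^{-1}(X_O)$ induces an isomorphism, natural in $O$,
\begin{equation}\label{eq:sections}
R\Gamma(O,\K)\simeq R\Gamma(X_O,\Psi).
\end{equation}
Indeed, the projection is a homotopy equivalence when $O$ is the star of a cell, and the general case follows by Mayer--Vietoris. We use (\ref{eq:sections}) to define the weight filtration on $H^*(\rho^{-1}O)$.

\subsection{Weights and perversity}
If $H^*$ is a graded mixed Hodge structure and $\Gr^W_wH^k\ne0$, we call $2k-w$ a \emph{defect} of $H^*$. A smooth variety $S$ of dimension $c$ is weight-affine if and only if all defects of $H^*(S)$ are at most $c$. By Poincar\'e duality, this is equivalent to all defects of $H^*_c(S)$ being at least $c$. If $S$ is affine, then $\Gr^W_wH^k(S)\neq0$ forces $k\le c$ and $w\ge k$, so $S$ is weight-affine.

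Let $S$ be an open stratum of dimension $c$ and put $r=n-c$. The cohomology sheaves of $\Psi|_S$ are constant. The stalk of the $b$-th one is a quotient of $H^b$ of the local complement of $D$, so it has type $(b,b)$. We obtain a spectral sequence of mixed Hodge structures
\begin{equation}\label{eq:ss}
E_2^{a,b}=H^a(S)\otimes{\textstyle\bigwedge^b}\big(\Q(-1)^{r}\big)\ \Longrightarrow\ H^{a+b}(S,\Psi),
\end{equation}
and a similar one with compact supports. The second factor has defect $0$.

\begin{lemma}\label{lem:survive}
Consider a spectral sequence of mixed Hodge structures with the $E_2$-term of \textup{(\ref{eq:ss})} and abutment $H^*$. Every defect of $H^*$ is a defect of $H^*(S)$. If $\Gr^W_wH^a(S)\ne0$ and $2a-w$ is the largest defect of its parity in $H^*(S)$, then $\Gr^W_{w+2r}H^{a+r}\neq0$.
\end{lemma}
\begin{proof}
The first claim is clear. No differential enters the top row $b=r$. Differentials raise the defect by $2$, so they vanish on $\Gr^W_{w+2r}E^{a,r}$.
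\end{proof}

\begin{theorem}\label{thm:main}
For a semistable family, the following are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item Every open stratum is weight-affine.
\item $P_{w/2}H^k(\rho^{-1}O)=W_wH^k(\rho^{-1}O)$ for all $w$, $k$ and all open unions of cells $O$.
\end{enumerate}
If they hold, then the general fibers of $\rho$ are $n$-tori, and $\K\cong\bigoplus_w\K_w$, where $\K_w\in D^{\le w/2}\cap D^{\ge w/2}$ and $H^k(O,\K_w)=\Gr^W_wH^k(\rho^{-1}O)$. Furthermore,
\begin{equation}\label{eq:kernel}
W_{2k-j-1}H^k(M)=\ker\big(H^k(M)\longrightarrow H^k(\rho^{-1}B_j)\big)\qquad\text{for all $j,k$.}
\end{equation}
\end{theorem}
\begin{proof}
We first lift $W$ to the complex $\K$. A complex constructible for the cells is the same as a homotopy coherent presheaf of complexes on the open unions of cells which satisfies Mayer--Vietoris. By \cite{tubach}, the six operations on complexes of mixed Hodge modules lift to stable $\infty$-categories, compatibly with the underlying complexes of sheaves. So (\ref{eq:sections}) lifts $\K$ to such a presheaf with values in the derived category of mixed Hodge structures.

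The functors $W_w$ and $\Gr^W_w$ from mixed Hodge structures to vector spaces are exact. Applying them gives a finite filtration $W_w\K$ of $\K$, with graded pieces $\K_w$, such that
\[
H^k(O,W_w\K)=W_wH^k(\rho^{-1}O),\qquad H^k(O,\K_w)=\Gr^W_wH^k(\rho^{-1}O).
\]
Deligne's splitting is a functorial splitting of $W$ over $\C$, so this filtration of $\K$ splits over $\C$ (compare \cite{ch}). The connecting morphisms $\K_w\to W_{w-1}\K[1]$ are defined over $\Q$. Hence they vanish, and $\K\cong\bigoplus\K_w$.

Let $O$ be the star of $\tau=\tau_S$, and let $c=\dim S$. Then $X_O=\bar S$ and $X_{O\setminus\tau}=\bar S\setminus S$. Also $H^*(\bar S,\Psi)=H^*(S,\Psi)$, because a manifold with corners is homotopy equivalent to its interior. So at a point of $\tau$ we have
\[
\mathcal H^k(i_\tau^*\K_w)=\Gr^W_wH^k(S,\Psi),\qquad \mathcal H^k(i_\tau^!\K_w)=\Gr^W_wH^k_c(S,\Psi).
\]

Assume (a). By (\ref{eq:ss}) and its compactly supported version, the first group vanishes for $2k-w>c$ and the second for $2k-w<c$. This says that $\K_w\in D^{\le w/2}\cap D^{\ge w/2}$. Therefore $W_w\K\in D^{\le w/2}$ and $\K/W_w\K\in D^{\ge(w+1)/2}$, that is, $W_w\K=\K_{\le w/2}$. This proves (b), and Proposition \ref{prop:flag} gives (\ref{eq:kernel}). A minimal stratum of dimension $c$ is compact, so it has the defect $2c$. Hence $c=0$. All maximal cells thus have dimension $n$, and the fibers over them are $n$-tori.

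Assume (b). On the star $O$, the group $H^k(O,\K_{\le p})$ is a stalk along $\tau$, so it vanishes for $k>p+c/2$. Hence all defects of $H^*(S,\Psi)$ are at most $c$. By Lemma \ref{lem:survive}, the same holds for $H^*(S)$.
\end{proof}

\subsection{Models with affine strata}
\begin{proposition}\label{prop:affine}
Every semistable family can be transformed into a semistable family whose open strata are all affine, by blowing up smooth centers in the central fiber which avoid the original point strata.
\end{proposition}
\begin{proof}
Embed $\X$ in $\mathbb P^N\times\Delta$, and let $H$ be the pullback of a general hyperplane. By Bertini's theorem, $D+H$ is snc near $X_0$. Order the components $D_1,D_2,\dots$ of $X_0$. Blow up $H\cap D_1$, then the intersection of the strict transforms of $H$ and $D_2$, and so on. Each center has codimension two, is a union of strata of the total transform of $D+H$, and lies generically on just one component of the central fiber. So the new family is semistable.

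Near a point where $\pi=z_1\cdots z_s$ and $H=\{h=0\}$, we have performed the toric modification whose maximal cones are
\[
\langle e'_1,\dots,e'_a,e_a,\dots,e_s\rangle\quad(1\le a\le s),\qquad \langle e'_1,\dots,e'_s,e_h\rangle,\qquad\text{where } e'_a=e_a+e_h.
\]
The fiber over the point is a chain of $s$ lines. The strict transform of $H$ is not part of the new boundary, so the new strata cut this chain into $s$ points, $s-1$ copies of $\C^*$ and one copy of $\C$. Thus each new open stratum is either $S\setminus H$, or a bundle over a component of $S\cap H$ with fiber a point, $\C^*$ or $\C$, where $S$ is an old open stratum. In every case its map to $S$ is an affine morphism.

Carry out this process $n$ times, using the pullbacks of general hyperplanes $H_1,\dots,H_n$. A final open stratum $S'$ maps to the original $X_0$ by an affine morphism. For each $l$, its image is either contained in $H_l$ or disjoint from it. So the image lies in one of the affine varieties $X_0\setminus H_l$, or in the finite set $X_0\cap H_1\cap\dots\cap H_n$. Hence $S'$ is affine.
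\end{proof}

This completes the proof of Theorem \ref{thm:intromain}. The case $j=0$ recovers Harder's description of the highest weight for arbitrary pairs and degenerations.

\begin{corollary}\label{cor:top}
For every semistable family, $W_{2k-1}H^k(M)$ consists of the classes which vanish on all the tori $\Pi^{-1}(x)$, $x\in X_0$.
\end{corollary}
\begin{proof}
These tori kill $W_{2k-1}$, because $H^k(\Pi^{-1}(x))$ is pure of weight $2k$. Conversely, each torus of the model in Proposition \ref{prop:affine} maps into a torus $\Pi^{-1}(x)$ of the original model. Now apply (\ref{eq:kernel}) with $j=0$.
\end{proof}

In particular, if $\Gr^W_{2n}H^n(M)\neq0$, then the torus of some point stratum has nonzero rational homology class.

\section{Specialization to the Calabi--Yau case}\label{sect:cy}

In this section we are in case (1) or case (2) of Theorem \ref{thm:introcy}. If $n=1$, then $M$ is $\C^*$ or an elliptic curve, and the evident circle bundle has the required properties. So we assume $n\ge2$. It is convenient to reindex $W$ as the decreasing filtration
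\[
V^j=\bigoplus_kW_{2k-j-1}H^k(M).
\]

\subsection{The two highest weights}
We use two known facts about an snc log Calabi--Yau pair $(X,Y)$ with a point stratum. First, by Koll\'ar \cite[Theorem 10]{kollar}, every closed stratum contains a point stratum. Moreover, any two point strata are joined by a chain of one-dimensional strata, each a rational curve containing exactly two point strata. Thus $Y$ is connected, and all profound tori are homotopic within any punctured neighborhood of $Y$ \cite[\S2.3]{harder}. Second, $X$ is rationally connected \cite{kx}. By adjunction, so is every closed stratum.

\begin{proposition}\label{prop:two}
We have $V^0=V^1=\ker(H^*(M)\to H^*(\T))$.
\end{proposition}
\begin{proof}
In case (1), the description of $V^0$ is (\ref{eq:harder}). By Deligne's spectral sequence, $\Gr^W_{2k-1}H^k(M)$ is a subquotient of the sum of the groups $H^1$ of closed strata. These groups vanish.

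In case (2), let $E^k$ be the Hodge bundle of holomorphic $k$-forms over $\Delta\setminus0$. Its canonical extension has fiber $F^kH^k(M)$ at $0$. Give $X_t$ the Ricci-flat metric in the class of a fixed polarization. Holomorphic forms are then parallel, by Bochner's principle. Hence the wedge product identifies $E^k$ with $\mathrm{Hom}(E^{n-k},E^n)$, isometrically for the Hodge metrics up to a constant. Its determinant is a holomorphic section of the corresponding extended line bundle, with constant nonzero norm on $\Delta\setminus0$. By Schmid's estimates \cite{schmid}, the norm of a generator of this line bundle is bounded above and below by powers of $-\log|t|$. So the determinant does not vanish at $0$. It follows that every nonzero element of $F^kH^k(M)$ divides a generator $\Omega$ of $F^nH^n(M)$.

Restriction to $\T$ is a ring homomorphism and a morphism of mixed Hodge structures. It is surjective in degree $n$, so $\Omega|_\T\ne0$ by strictness. Therefore $F^kH^k(M)$ injects into $H^k(\T;\C)$, which has type $(k,k)$. All Hodge types $(p,q)$ of $H^k(M)$ have $p,q\le k$. We conclude that $\Gr^W_{2k-1}H^k(M)=0$ and that $\Gr^W_{2k}H^k(M)$ injects into $H^k(\T)$.
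\end{proof}

\subsection{Cycles in the base}
From now on $\rho:M\to B$ comes from the model of Proposition \ref{prop:affine}. The torus $\T$ is the fiber over an $n$-cell $\tau_0$, but other $n$-cells may carry other tori. We will compose $\rho$ with a map $q:B\to R$ which crushes those cells and keeps the perverse filtration.

We say that a class vanishes \emph{over} $Z\subset B$ if it vanishes on $\rho^{-1}Z$. By Theorem \ref{thm:main} and Proposition \ref{prop:flag}, $V^j$ vanishes over every $j$-allowable set, and a class vanishing over $B_j$ lies in $V^j$. By (\ref{eq:model}), a homotopy which moves each point within the closure of its cell lifts to $M$. All deformations below are of this kind.

Let $B^+\subset B$ be the compact set where the coordinates belonging to $\Y$ have sum at most $1$, and let $L$ be the set where they have sum $1$. Then $B=B^+\cup(L\times[0,\infty))$. In case (2), $L$ is empty. For $Z\subset B^+$ we write $\partial Z=Z\cap L$.

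\begin{lemma}\label{lem:cycles}
For $2\le i\le n$ there is a compact polyhedron $Z_i$ with $B_i\subset Z_i\subset B^+$ such that:
\begin{enumerate}[\quad\rm(a)]
\item $Z_i$ is $i$-allowable and $\partial Z_i$ is $(i-2)$-allowable;
\item $V^{2n-i-1}$ vanishes over the complement of $Z_i\cup(\partial Z_i\times[0,\infty))$;
\item in case \textup{(1)}, $\partial Z_2$ is a single point of $\tau_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the points $b_\tau$ in $B^+\setminus L$, and choose $b'_\tau\in\tau\cap L$ for each unbounded cell. These are the vertices of a barycentric subdivision of $B^+$. Except when $i=2$ in case (1), let $Z_i$ be the full subcomplex spanned by the $b_\tau$ with $c(\tau)\in C_i$ and the $b'_\tau$ with $c(\tau)\in C_{i-2}$. In a simplex of $Z_i$, at most one cell contributes two vertices. If a primed vertex occurs, then no cell with $c(\tau)=i$ occurs. This gives (a).

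Put $j=2n-i-1$, so that $C_j$ is the complement of $C_i$ in $\{0,\dots,n\}$. The complement in (b) deforms into $B^+\setminus Z_i$, and then into the full subcomplex on the remaining vertices. Now slide each $b'_\tau$ to $b_\tau$. A simplex which contained a vertex $b'_\tau$ with $c(\tau)=i$ has no vertex with $c=n$, since $0$-cells are bounded. So the codimensions in each resulting simplex lie either in $C_j$ or, if $i<n$, in $(C_j\cup\{i\})\setminus\{n\}$. Both sets satisfy the first inequality in (\ref{eq:count}). The image is therefore $j$-allowable, which proves (b).

In case (1), put $Z_2=B_2\cup[b_{\tau_0},b'_{\tau_0}]$, and take $\T=\rho^{-1}(b'_{\tau_0})$. Only (b) needs proof. Since $Y$ is connected and $H^1(X)=0$, we have $H^{2n-1}(M)=H^{2n}(M)=0$. Thus $V^{2n-3}=W_{2n-2}H^{2n-2}(M)$. This space is Poincar\'e dual to the image of $H_2(X)$ in the Borel--Moore homology group $H_2(M,M_\infty)$, where $M_\infty=\rho^{-1}(L\times[0,\infty))$. The boundary in $H_1(M_\infty)$ of such a class is a combination of meridians of $Y$. Each meridian lies on a profound torus, so it comes from $H_1(\T)$. Hence the class lifts to $H_2(M,\T)$.

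We claim that it lifts further to $H_2(\rho^{-1}Z_2,\T)$. Dually, we need the map
\[
H^2(B,Z_2;\K_w)\longrightarrow H^2(B,b'_{\tau_0};\K_w)
\]
to vanish for each $w$. The source equals $H^2(B,B_2;\K_w)$, which is zero for $w\ge2$ by Lemma \ref{lem:vanish}(2). The target is zero for $w<2$, because $H^1(\T)$ and $H^2(M)$ have weights at least $2$. This proves the claim. The class is thus represented by a Borel--Moore cycle lying over $Z_2\cup(\partial Z_2\times[0,\infty))$, and (b) follows.
\end{proof}

We next move these polyhedra. Each $\bar\tau\cap B^+$ is a product of two simplices. Let $\Gamma$ be the product of copies of $\R_{>0}$ indexed by the components of $D$. It acts on $B^+$ by rescaling the corresponding barycentric coordinates projectively in each factor. The action is transitive on each of the sets $\tau\cap L$ and $\tau\cap(B^+\setminus L)$. Suppose that $Z$ and $Z'$ satisfy (a) with indices $i$ and $i'$. Counting the dimensions of the incidence sets orbit by orbit gives
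\begin{equation}\label{eq:transv}
\operatorname{codim}\{\gamma:\gamma Z\cap Z'\ne\emptyset\}\ge n-\tfrac{i+i'}2,\qquad
\operatorname{codim}\{\gamma:\gamma \partial Z\cap \partial Z'\ne\emptyset\}\ge n+1-\tfrac{i+i'}2 .
\end{equation}

Replace each $Z_i$ by a general translate. It still satisfies (a)--(c), and it contains a translate of $B_i$. In case (2), we also let $Z_0$ be a general point of $\tau_0$. By (\ref{eq:transv}), the $Z_i$ are pairwise disjoint, and $Z_i\cap B_j=\emptyset$ whenever $i+j<2n$. Choose compact semialgebraic neighborhoods $N_i\subset B^+$ of the $Z_i$ with the same disjointness properties. Take them so small that
\begin{equation}\label{eq:small}
V^i\text{ vanishes over }N_i,\qquad V^{i-2}\text{ vanishes over }\partial N_i=N_i\cap L .
\end{equation}
We take $N_0$ to be a ball in $\tau_0$.

For $i\ge2$, apply (\ref{eq:transv}) with $Z=Z'=Z_i$. We obtain two closed semialgebraic subsets of $\Gamma$, of codimensions at least $n-i$ and $n-i+1$. Choose nested rational subspaces of $\mathrm{Lie}\,\Gamma$, of dimensions $n-i$ and $n-i+1$, which meet the respective tangent cones at the identity only in $0$. The corresponding subgroups are semialgebraic. Let $\gamma_i(u,t)$, with $(u,t)\in\R^{n-i}\times\R$, be a semialgebraic chart of the larger subgroup at the identity, in which the smaller one is $\{t=0\}$. For $(u,t)$ in a small closed box, the sets $\gamma_i(u,0)Z_i$ are pairwise disjoint, and so are the sets $\gamma_i(u,t)\partial Z_i$. All of them lie in the interior of $N_i$.

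\subsection{Consolidating fibers}
Let $\DD^0\subset\dots\subset\DD^{n-2}$ be the closed unit discs in the standard flag of $\R^{n-2}$. Let $S^{n-1}\subset\R^{n-2}\times\R^2$ be the unit sphere, with base point $e=(0;0,1)$. There are continuous semialgebraic maps
\[
\phi:B^+\to\DD^{n-2},\qquad \Phi=(\phi|_L,\psi):L\to S^{n-1}
\]
with the following properties.
\begin{enumerate}[\quad(i)]
\item $\phi=0$ and $\Phi=e$ outside $\bigcup_{i\ge2}N_i$, and $\phi(N_i)\subset\DD^{n-i}$ for $i\ge2$.
\item For small $(u,t)$, we have $\phi=u$ on $\gamma_i(u,0)Z_i$, and $\Phi=(u;t,\pm\sqrt{1-|u|^2-t^2})$ on $\gamma_i(u,t)\partial Z_i$. The sign is $+$ for $i>2$ and $-$ for $i=2$.
\item In case (1), $\Phi$ maps an open ball in $\partial N_2\cap\tau_0$ homeomorphically onto $S^{n-1}\setminus e$, and it maps the rest of $\partial N_2$ to $e$.
\end{enumerate}
For $i>2$, extend the small functions $u$ and $t$ by the semialgebraic Tietze theorem. For $i=2$ in case (1), Lemma \ref{lem:cycles}(c) shows that $(u,t)$ is a chart of $L$. Extend the map in (ii) radially to obtain (iii), and then extend $\phi$ by Tietze's theorem, using the convexity of $\DD^{n-2}$. In case (2) only $\phi$ is needed.

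In case (1), define $q:B\to\R^{n-2}\times\R^2$ by $q=(\phi,0)$ on $B^+$, and on $L\times[0,\infty)$ by
\[
q(x,s)=\begin{cases}(\phi(x),0)&s\le1,\\ (s\,\phi(x),(s-1)\psi(x))&s\ge1.\end{cases}
\]
This map is proper. Put $E_i=\R^{n-i}\times\R^2$, and let $\ell$ be the closed ray from $0$ through $e$. Then $q$ maps $\partial N_i\times[0,\infty)$ into $E_i$. It maps everything outside the $N_i$ and these cylinders into $\ell$. The formula $(u,v,s)\mapsto(su,(s-1)v)$ is a homeomorphism from $S^{n-1}\times(1,\infty)$ onto $\R^n\setminus\DD^{n-2}$. So by (iii), each point outside $\DD^{n-2}\cup\ell\cup\bigcup_{i>2}E_i$ has a single preimage, which lies in $\tau_0$.

In case (2), embed $\DD^{n-2}$ semialgebraically in $S^n$ and put $\ell=\{0\}$. Let $q=\phi$ outside $N_0$, and let $q$ map the interior of $N_0$ semialgebraically and homeomorphically onto $S^n\setminus\{0\}$. Each point outside $\DD^{n-2}$ again has a single preimage, which lies in $\tau_0$.

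\begin{theorem}\label{thm:cy}
The map $g=q\circ\rho:M\to R$ has general fiber isotopic to $\T$, and P=W holds for $g$.
\end{theorem}
\begin{proof}
We have just checked the first claim. Since $q$ is proper and semialgebraic, $Rg_*\Q=Rq_*\K$ is constructible. Decompose $R$ into cells compatibly with this complex and with the sets $\DD^m$, $E_i$ and $\ell$. Let $R_j\subset R$ be the polyhedra of Section \ref{sect:perverse}, and put $V_g^j=\bigoplus_kP_{k-(j+1)/2}H^k(M)$. By Proposition \ref{prop:flag}, $V_g^j$ consists of the classes which vanish over $q^{-1}R_j$. These classes vanish over $q^{-1}Z$ for every $j$-allowable $Z\subset R$. We must show that $V^j_g=V^j$. For $j<0$, both are all of $H^*(M)$.

\emph{The inclusion $V_g^j\subset V^j$.} For $j=0,1$, a general point of $R$ is $j$-allowable, and Proposition \ref{prop:two} applies. For $2\le j\le n$, a general small $u\in\DD^{n-j}$ is $j$-allowable, and $q^{-1}(u)$ contains a translate of $B_j$ by (ii). For $j>n$, the set $B_j$ meets $N_i$ only if $i\ge2n-j$. Since $\dim q(N_i)\le n-i$, we get $\dim q(B_j)\le j-n$. Then $q(B_j)$ is $j$-allowable, because $\min(j-n,n-c)\le(j-c)/2$. So for all $j\ge2$, a class in $V^j_g$ vanishes over a translate of $B_j$, and hence lies in $V^j$.

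\emph{The inclusion $V^j\subset V^j_g$.} We show that $V^j$ vanishes over $q^{-1}R_j$.

Let $j\le n-2$. The set $R_j$ meets only cells of codimension at most $j$. It therefore misses $\ell$, the discs $\DD^{n-i}$ with $i>j$, and the spaces $E_i$ with $i>j+2$. So $q^{-1}R_j$ lies in the disjoint union of the sets $N_i\cup(\partial N_i\times[0,\infty))$ with $i\le j$ and the sets $\partial N_i\times[0,\infty)$ with $j<i\le j+2$. Now use (\ref{eq:small}).

Let $n-1\le j\le2n-3$, and put $i=2n-1-j$. Allowability of $R_j$ gives
\[
\dim(R_j\cap\DD^{n-i})\le n-i-1,\qquad \dim(R_j\cap E_i)\le n-i .
\]
For small $(u,t)$ consider
\[
Z'=\gamma_i(u,0)Z_i\ \cup\ \big\{\big(\gamma_i(u,\min(s,1)t)\,x,\ s\big):x\in\partial Z_i,\ s\ge0\big\}.
\]
This is the image of $Z_i\cup(\partial Z_i\times[0,\infty))$ under an isotopy of $B$ which preserves the cells. So $V^j$ vanishes over $B\setminus Z'$, by Lemma \ref{lem:cycles}(b). By (ii), $q(Z')$ consists of the point $u\in\DD^{n-i}$ and, if $\partial Z_i\neq\emptyset$, an open ray in $E_i$. These rays are pairwise disjoint and depend on $n-i+1$ parameters. Hence $q(Z')$ misses $R_j$ for general $(u,t)$, and then $q^{-1}R_j\subset B\setminus Z'$.

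Finally, let $j\ge2n-2$. In case (1) we have $V^j=0$, since $H^k(M)$ has weights at least $k$ and vanishes for $k\ge2n-1$. In case (2), Poincar\'e duality gives $V^j=(V^{2n-1-j})^\perp$. This is zero for $j\ge2n$. For $j=2n-2$ and $j=2n-1$, Proposition \ref{prop:two} shows that it consists of the duals of the classes coming from $H_*(\T)$. Such classes vanish on the complement of any fiber over $\tau_0$. Since $\dim R_j<n$, the set $R_j$ misses a general point of $R$, and we are done.
\end{proof}

\section{P=W type results for the skeleton}\label{sect:skeleton}

We return to the map $\rho$ attached to the given model.

\subsection{P=W for log symplectic families}
A semistable family is \emph{log symplectic} if $\Omega^2_{\X/\Delta}(\log D)$ has a nondegenerate section. For a pair, this means that $\Omega^2_X(\log Y)$ has one. Rational surfaces with a singular snc anticanonical divisor, and projective Kulikov degenerations of K3 surfaces of type III, are examples with a point stratum.

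\begin{theorem}\label{thm:symp}
In a log symplectic family with a point stratum, every open stratum is weight-affine and has only even weights. Consequently $\K_w=0$ for odd $w$, and for all integers $i$ and $k$ the map $\rho$ satisfies
\[
P_iH^k(M)=W_{2i}H^k(M)=W_{2i+1}H^k(M).
\]
\end{theorem}
\begin{proof}
Write $n=2m$. The divisor $K_\X+D$ is trivial, so every closed stratum is a log Calabi--Yau pair by adjunction. Koll\'ar's theorem, applied to the components of the connected divisor $X_0$, shows that every closed stratum contains a point stratum.

Let $S$ be an open stratum of dimension $c$ with index set $I\sqcup J$, and fix $i_0\in I$. Let $p:A\to\bar S$ be the fiber product of the $n-c$ bundles $\mathbb P(\mathcal O(D_i)|_{\bar S}\oplus\mathcal O)$, for $i\in(I\sqcup J)\setminus\{i_0\}$. Let $\partial A$ consist of the zero and infinity sections together with $p^{-1}(\bar S\setminus S)$. Then $U=A\setminus\partial A$ is a principal $(\C^*)^{n-c}$-bundle over $S$, and
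\[
\Omega^1_A(\log\partial A)\cong p^*\big(\Omega^1_{\X/\Delta}(\log D)|_{\bar S}\big).
\]
Indeed, both sides are locally spanned by a basis of logarithmic forms on $\bar S$ and the forms $d\log z_i$ with $i\ne i_0$, and the transition functions agree. Thus $(A,\partial A)$ is an $n$-dimensional projective snc pair with a point stratum and a nondegenerate logarithmic $2$-form $\sigma$.

Let $I^{a,b}$ denote Deligne's splitting of $H^*(U;\C)$. The line $F^nH^n(U)$ is spanned by $\sigma^m$. This form has nonzero residue at a point stratum, so it lies in $I^{n,n}$. Hence $\sigma^m=(\sigma')^m$, where $\sigma'\in F^2H^2(U)$ is the component of $\sigma$ in $I^{2,2}$. So $\sigma'$ is also a nondegenerate logarithmic form, and we may assume that $\sigma\in I^{2,2}$.

We now follow Harder's proof of the curious hard Lefschetz property \cite{harder2}. The isomorphisms $\sigma^l:\Omega_A^{m-l}(\log\partial A)\to\Omega_A^{m+l}(\log\partial A)$ induce isomorphisms
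\[
I^{m-l,b}H^k(U)\cong I^{m+l,b+2l}H^{k+2l}(U).
\]
For fixed $d$, the set of $a$ with $I^{a,a+d}H^*(U)\ne0$ is therefore symmetric about $m$. By conjugation, its translate by $d$ is the corresponding set for $-d$, which is also symmetric about $m$. So the set is empty unless $d=0$. Hence $H^*(U)$ has only even weights. Moreover, whenever a defect occurs in weight $w$, it also occurs in weight $2n-w$.

The Leray spectral sequence of $U\to S$ has the $E_2$-term of (\ref{eq:ss}). Lemma \ref{lem:survive} first shows that $H^*(S)$ has no odd defect, and hence no odd weight. Next, let $\delta$ be the largest defect of $H^*(S)$, occurring in weight $w$. On a smooth variety the weight is at least the degree, so it is at least the defect. In particular $w\ge\delta$. By Lemma \ref{lem:survive}, $\delta$ occurs in $H^*(U)$ in weight $w+2(n-c)$. It therefore also occurs in weight $2c-w$, so $2c-w\ge\delta$. Adding the two inequalities gives $\delta\le c$. The theorem now follows from (\ref{eq:ss}) and Theorem \ref{thm:main}.
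\end{proof}

\subsection{Failure for log Calabi--Yau pairs}
\begin{example}\label{ex:fail}
Let $n\ge3$, and let $\Lambda_1,\dots,\Lambda_n$ be the coordinate hyperplanes of $\mathbb P^{n-1}$. On $\mathbb P^1\times\mathbb P^{n-1}$ consider the anticanonical divisor
\[
\{1,\infty\}\times\mathbb P^{n-1}+\mathbb P^1\times(\Lambda_1+\dots+\Lambda_n)
\]
and the divisor $E=\{0\}\times\mathbb P^{n-1}$. For $i=1,\dots,n$ in turn, blow up the intersection of the strict transforms of $E$ and $\mathbb P^1\times\Lambda_i$. Each center has codimension two, lies in exactly one boundary component, and is transverse to the others. So the strict transform $Y$ of the boundary is snc and anticanonical on the resulting variety $X$, and it has point strata. The strict transform of $E$ is a compact divisor in $M=X\setminus Y$.

If $h$ is an ample class on $X$, then $h^{n-1}\cdot E>0$. Hence $W_{2n-2}H^{2n-2}(M)\ne0$. On the other hand, $B$ is the star of its vertex, so $P_pH^k(M)=0$ for $k>p+n/2$. Since $2n-2>(n-1)+n/2$, we get $P_{n-1}H^{2n-2}(M)=0$. Thus P=W fails for the map to the skeleton, even on global cohomology.
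\end{example}

\end{document}
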